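# Is there a critical field for the trapping of an electron by a hard scatterer?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a classical electron moving in a plane, in crossed electric and magnetic fields, outside a hard scatterer. A disk is known to bind a set of orbits of positive measure when the electric field is weak. We prove that it does so at all field strengths, so that no critical field exists. We also prove that every smooth scatterer of positive curvature traps electrons at arbitrarily high energies, for all but finitely many values of $\mathcal E/\mathcal B^2$. Both results follow from the construction of elliptic periodic orbits and from Herman's last geometric theorem.

---

An electron bound to an impurity takes no part in the Hall drift. The existence of such states is therefore a basic question for the classical theory of magnetotransport in two dimensions [1]. Berglund, Hansen, Hauge and Piasecki [2] discovered that a hard disk, although purely repulsive, binds a set of positive measure when the crossed fields are both weak. Berglund [3,4] extended the proof to moderate magnetic fields, still with a weak electric field. He also found an elliptic orbit of period two. This orbit and simulations indicated that bound states persist roughly until the drift per cyclotron period reaches the radius of the disk. Whether there is a critical electric field, beyond which no bound states remain, was posed as an open problem in [4].

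Let the electron have mass $m$ and charge $-e$, and let the fields be $\mathcal B\,\mathbf e_z$ and $\mathcal E\,\mathbf e_y$, with $\mathcal E,\mathcal B>0$. We measure time in units of $m/e\mathcal B$ and write $z=x+iy$. Between elastic reflections on the scatterer $K$,
$$
\ddot z=i(\dot z-u),\qquad u=\frac{m\mathcal E}{e\mathcal B^2}. \tag{1}
$$
The energy $H=\frac12|\dot z|^2+uy$ is conserved. In free motion $\dot z-u$ rotates with unit angular velocity, and the guiding center $X+iY=z+i(\dot z-u)$ obeys $\dot X=u$, $\dot Y=0$. One cyclotron period is thus a translation by $d=2\pi u$. For a disk of radius $a$, the small parameter of [2] is $\varepsilon=d/a$.

A *bound state* is a trajectory that stays bounded for all positive and negative times. Measure refers to the four-dimensional phase space. In this letter we prove two statements.

**(I)** *For a hard disk, the bound states have positive measure for every $\varepsilon>0$.*

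**(II)** *Let $K$ be convex, with a $C^\infty$ boundary of positive curvature. For all $d>0$ outside a finite set, the bound states with energy above any given level have positive measure. The finite set contains no value larger than half the width of $K$ along the drift.*

As in [4], we look for islands around elliptic orbits. We avoid twist conditions by using Herman's last geometric theorem, as proved by Fayad and Krikorian [6]: an elliptic fixed point of a $C^\infty$ area-preserving map of the plane is stable if its rotation number is Diophantine. It gives the following criterion.

**(A)** *Consider a smooth one-parameter family of periodic orbits which meet $K$ only transversally. Suppose that the trace of the linearized return map, taken at fixed energy, assumes all values in some subinterval of $(-2,2)$. Then the bound states near the family have positive measure.*

Indeed, at some member of the family the trace lies in $(-2,2)$ and has nonzero derivative. Since 1 is not a multiplier, this orbit has a unique smooth continuation in $H$. By the chain rule, the trace has nonzero derivative with respect to $H$ as well. The rotation number is then Diophantine for almost every $H$ in an interval. For each such $H$, an open subset of the energy surface is trapped, and Fubini's theorem gives (A).

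We begin with the disk. Choose the unit of length so that $u=1$. Then $a=2\pi/\varepsilon$ is an arbitrary positive number. Put the origin at the top of the disk. For $\pi<\theta<3\pi/2$, set $R=-\theta/\sin\theta$ and $a_\theta=\theta\cot\theta$, so that $0<a_\theta<R$. The trochoidal arc
$$
z(t)=t-iRe^{it}-ia_\theta,\qquad -\theta\le t\le\theta, \tag{2}
$$
solves (1). It leaves the origin with velocity $1-a_\theta+i\theta$ and returns there with velocity $1-a_\theta-i\theta$. A reflection at the top of the disk closes it into a periodic orbit.

The arc meets the disk nowhere else if $a\le a_\theta$. For $|t|\le\pi$ we have
$$
|z+ia_\theta|^2=R^2+t^2+2Rt\sin t\ge R^2>a_\theta^2 .
$$
Hence this part of the arc avoids the disk of radius $a_\theta$ centered at $-ia_\theta$, which contains the scatterer. For $\pi\le|t|<\theta$ we have $y=R(|\cos t|-|\cos\theta|)>0$.

To find the stability, let $\xi$ be the arc length from the top and $P$ the tangential velocity at a collision. To first order the boundary is the line $y=0$, with its normal tilted by $\xi/a$. The electron therefore leaves with horizontal velocity $U=P+\theta\xi/a$ and vertical velocity $W=(2H-U^2)^{1/2}$. By (1), it comes down on $y=0$ after a time $2\vartheta$, where $W\cot\vartheta=1-U$ and $\vartheta$ is near $\theta$. Its horizontal velocity is again $U$, and it has moved by $\ell(U)=2\vartheta-2W$. Thus, to first order,
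$$
\xi'=\xi+\ell(U),\qquad P'=U+\theta\xi'/a .
$$
Differentiation at fixed $H$ gives
$$
W\frac{d\ell}{dU}=2\left[1+U-\frac{1-U}{W^2+(1-U)^2}\right].
$$
On the orbit (2), $W=\theta$ and $1-U=\theta\cot\theta$. The trace is therefore
$$
\mathrm{Tr}=2+\frac{2\theta}{a}\frac{d\ell}{dU}=2-\frac{4G(\theta)}{a},\qquad
G(\theta)=\theta\cot\theta-2+\frac{\sin\theta\cos\theta}{\theta}. \tag{3}
$$

On $(\pi,3\pi/2)$ we have $G'<\frac12-\pi+\frac1\pi<0$, and $G$ decreases from $+\infty$ to $-2$. Moreover, $G(\theta)<a_\theta$ throughout. For any $a>0$, the conditions
$$
0<G(\theta)<a<a_\theta
$$
consequently hold on an interval just to the right of the root of $G(\theta)=a$. On this interval the orbit exists, it is elliptic, and its trace is strictly monotonic. By (A), statement (I) is proved.

For a general shape the arc (2) may be obstructed, and we turn to high energies. Near $K$ the trajectory then consists of almost straight pieces, one for each cyclotron loop. We first study the map obtained when they are exactly straight, and afterwards return to the true dynamics.

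Let $q(\phi)$ be the boundary point with outward normal $n(\phi)=\sin\phi+i\cos\phi$, and let $\rho(\phi)$ be the radius of curvature there. The line $z\cdot n(\phi)=p$, traversed in the direction $in(\phi)$, has the *depth* $b=q(\phi)\cdot n(\phi)-p$. It cuts $K$ when $0<b<w(\phi)$, where $w$ is the width of $K$. For $b<0$ it misses $K$, which then lies inside the cyclotron circle.

A reflection at $q(\psi)$ changes $\phi$ into $\phi'=2\psi-\phi$, with $0<\phi'-\phi<2\pi$. The depths before and after it are
$$
b_-(\phi,\phi')=\int_\phi^\psi\rho(t)\sin(t-\phi)\,dt,\qquad
b_+(\phi,\phi')=\int_\psi^{\phi'}\rho(t)\sin(\phi'-t)\,dt. \tag{4}
$$
They satisfy
$$
\frac{\partial b_-}{\partial\phi'}=-\frac{\partial b_+}{\partial\phi}=\tfrac12\rho(\psi)\sin(\psi-\phi)>0,
\qquad b_\pm\le\tfrac18\rho_{\max}(\phi'-\phi)^2, \tag{5}
$$
and $b_\pm\sim\frac18\rho\,(\phi'-\phi)^2$ for small deflections.

The next loop translates the outgoing line by $d$. Successive passes are therefore related by the map $T:(b_j,\phi_j)\mapsto(b_{j+1},\phi_{j+1})$ defined by
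$$
b_j=b_-(\phi_j,\phi_{j+1}),\qquad b_{j+1}=b_+(\phi_j,\phi_{j+1})-d\sin\phi_{j+1}. \tag{6}
$$
For a disk, this is the map of [2] in other variables. For lines that do not cut $K$ we set $b_{j+1}=b_j-d\sin\phi_j$. We keep $\phi$ unchanged if $b_j\le0$, and increase it by $2\pi$ if $b_j\ge w$. By (5), $T$ is an area-preserving homeomorphism of the plane, and $\phi_j$ never decreases. Reflecting $K$ in the $y$ axis and reversing time gives a map of the same form. Every statement about forward orbits thus has a backward counterpart.

For $\alpha,\alpha'\in(0,\pi)$, we say that an orbit *enters at* $\alpha$ if $\phi_j=-\alpha$ in the remote past. It *exits at* $\alpha'$ if $\phi_j=\alpha'$ in the remote future. An orbit that does both is a *passage* from $\alpha$ to $\alpha'$.

An exit is not an escape. The cyclotron circle then surrounds the scatterer, a situation noted in [5]. It drifts until its opposite side reaches $K$, and the electron enters again at the angle at which it left. At speed $v$ this drift has length close to $2v\sin\alpha$, which is stationary at $\alpha=\pi/2$. We shall build elliptic orbits from passages and long flights, with one flight near this stationary point. The mechanism resembles the one that creates islands in the standard map at large coupling [7].

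We need some elementary facts about passages. Suppose $b_j\le0$. If $0<\phi_j<\pi$, all later passes miss $K$. If $-\pi<\phi_j<0$, all earlier passes miss it. If $\phi_j=0$, the point is fixed. Hence the collisions of a passage are consecutive. A tangency $b_j=0$ can occur only just before the first collision or just after the last.

Next, an entering orbit with $\lim\phi_j<\pi$ is a passage. If it had infinitely many collisions, the deflections would tend to zero, and (6) would give $\phi_j\uparrow0$. But $b_j\ge d|\sin\phi_j|$ and (5) would then force a deflection of at least $\mathrm{const}\,|\phi_j|^{1/2}$, carrying $\phi$ past zero. So the collisions end. The final angle cannot be negative, since the depth would keep growing. It cannot be zero, since a fixed point cannot be reached.

Entering orbits are labeled by $\alpha$ and by their early depths modulo $d\sin\alpha$. We may use the depth $s\in(0,d\sin\alpha]$ of the first collision. These orbits form a cylinder with area element $ds\,d\alpha$, and so do the exiting orbits. On either cylinder, the *cap* of angles less than $\alpha$ has area $d(1-\cos\alpha)$.

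On the entry cylinder define $\Omega=\min(\pi,\lim_{j\to\infty}\phi_j)$. This function is lower semicontinuous. It is continuous where $\Omega<\pi$, because the exit is then completed after finitely many steps. Hence it is continuous everywhere. Likewise $\Lambda=\min(\pi,-\lim_{j\to-\infty}\phi_j)$ is continuous on the exit cylinder. Passages define an area-preserving homeomorphism $S$ from $\{\Omega<\pi\}$ onto $\{\Lambda<\pi\}$.

Call $\alpha$ a *barrier* if $\Omega=\alpha$ on the whole entry circle of angle $\alpha$. We have the following alternative, in the spirit of Birkhoff's theory of invariant circles [8].

**(B)** *If $\alpha$ is a barrier, an orbit enters at $\alpha$ if and only if it exits at $\alpha$. Otherwise $\Omega-\alpha$ takes both signs on the entry circle, and every pair of angles sufficiently close to $(\alpha,\alpha)$ is joined by a passage.*

To prove this, note first that for small $\beta$ a single reflection at $q(0)$ is a passage from $\beta$ to $\beta$. Its depths are $O(\beta^2)$ and so less than $d\sin\beta$.

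Suppose $\Omega\ge\alpha$ on the entry circle. Then $\Lambda\ne\alpha$ on the open exit cap. This cap is connected and contains the small passages, so $\Lambda<\alpha$ on all of it. Thus $S^{-1}$ maps the exit cap into the entry cap. The areas are equal, so $\Omega<\alpha$ almost everywhere in the entry cap. By continuity, $\Omega=\alpha$ on the circle.

Suppose instead that $\Omega\le\alpha$ on the circle. Its image $\Gamma$ is a simple closed curve in the closed exit cap. It winds once around the cylinder, because shifting the entry depth by one period advances the orbit by one pass. Let $D$ be the component of the complement of $\Gamma$ that contains the small angles. It lies in the open exit cap. As before, $\Lambda<\alpha$ on $D$, so $S^{-1}D$ is an open subset of the entry cap.

This subset is also relatively closed. A limit point in the cap has $\Omega\le\alpha<\pi$, and its image lies in $D\cup\Gamma$ but not on $\Gamma$. Hence $S^{-1}D$ is the whole entry cap, and $D$ has full area in the exit cap. By the Jordan curve theorem, every point of $\Gamma$ is a limit of points of the other open component. So $\Gamma$ cannot meet the open cap, and again $\Omega=\alpha$ on the circle.

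If $\alpha$ is a barrier, $\Gamma$ is therefore the whole exit circle, which gives the first assertion of (B). If it is not, $\Omega-\alpha$ takes both signs. The last assertion follows by continuity and the intermediate value theorem on neighboring circles. This proves (B).

Call a passage *regular* if it has no tangency and $\partial\Omega/\partial s\neq0$. This is an open condition. It is unchanged under time reversal, by area preservation.

**(C)** *If $\pi/2$ is not a barrier, some regular passage enters at $\pi/2$, and some regular passage exits at $\pi/2$. If it is a barrier, the passages entering at $\pi/2$ with $0<s<d$ have no tangency.*

Assume that no regular passage enters at $\pi/2$, as is certainly the case for a barrier. By symmetry, it suffices to show that $\pi/2$ is then a barrier, with no tangency for $0<s<d$.

By (B), the minimum of $\Omega$ on this circle is at most $\pi/2$. The orbits near a minimum cannot all end with a tangency. If they did, it would occur at the same pass $j$. Labeling them by an early depth $b$, the map $b\mapsto T^j(b,-\pi/2)=(0,\Omega)$ would be continuous and injective. Then $\Omega$ would be strictly monotonic near its minimum, which is absurd.

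There is thus a maximal open interval $I\subset(0,d)$ of passages without tangency. On it $\Omega$ has a constant value $\Omega_1<\pi$. Suppose that $I$ has an endpoint $s_1\in(0,d)$. That orbit has a final tangency, at pass $j$ say. The earlier collisions are transversal, so $(b_j(s),\phi_j(s))$ is a smooth curve with nonzero velocity near $s_1$. There are two cases.

If $b_j<0$ on $I$, then $\phi_j=\Omega_1$ there. Hence $\phi_j'(s_1)=0$ and $b_j'(s_1)\ne0$. Just beyond $s_1$ we have $b_j>0$. The resulting deflection is of order $|s-s_1|^{1/2}$, so $\Omega>\Omega_1$.

If $b_j>0$ on $I$, then $\phi_j<\Omega_1$ and $b_j=b_-(\phi_j,\Omega_1)\sim\frac18\rho\,(\Omega_1-\phi_j)^2$ there. Hence $b_j'(s_1)=0$, $\phi_j'(s_1)\ne0$ and $b_j''(s_1)>0$. Just beyond $s_1$ we have $b_j>0$ and $\Omega>\phi_j>\Omega_1$.

In both cases the passages just beyond $s_1$ have no tangency, and $\Omega$ is not constant on them. One of them is regular, contrary to our assumption. Therefore $I=(0,d)$, and $\Omega_1=\pi/2$ by (B). This proves (C).

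**(D)** *If $\pi/2$ is not a barrier, there are angles $\alpha_1^*=\pi/2$ and $\alpha_2^*,\dots,\alpha_L^*\ne\pi/2$, each joined to the next, cyclically, by a regular passage.*

By (C), there are compact intervals $I_+,I_-\subset(0,\pi)$ of positive length with the following property. Regular passages lead from $\pi/2$ to every point of $I_+$, and from every point of $I_-$ to $\pi/2$. Let $J$ be the smallest interval containing $I_+$, $I_-$ and $\pi/2$.

By the intermediate value theorem, each point of $J$ is joined to $\pi/2$ by a passage in one direction or the other. By (B), $J$ contains no barrier. Compactness then gives an $\eta>0$ such that any two angles of $J$ less than $\eta$ apart are joined by a passage, in either order.

The pairs joined by a nonregular passage form a null set. Indeed, passages with an initial or a final tangency give two graphs of continuous functions. The remaining ones give critical values of $(s,\alpha)\mapsto(\Omega,\alpha)$, to which Sard's theorem applies. Almost any sequence leading from $I_+$ to $I_-$ inside $J$, with a suitable fixed number of steps shorter than $\eta$, therefore proves (D).

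We now pass to the true dynamics, at energy $H=v^2/2$, and put $\delta=1/v$. Label each free arc near $K$ by its closest approach to the origin, whether or not that point lies in $K$:
$$
z=p\,n(\phi),\qquad \dot z=iVn(\phi),\qquad V^2=v^2-2up\cos\phi .
$$
In the time variable $vt$, equation (1) becomes $z''=i\delta z'-iu\delta^2$, which is smooth at $\delta=0$. A reflection that is transversal in the limit thus acts smoothly on $(p,\phi)$, jointly in $u$ and $\delta$, including $\delta=0$. The same holds for a loop, since it is a translation by $d$ followed by a bounded displacement along the arc. During the rest of the loop the electron follows a large circle to within a bounded distance, and stays away from $K$. At $\delta=0$ these two operations reduce to (6).

Put $\lambda=\delta(V-p)=1-\delta p+O(\delta^2)$. Then $X=-v\lambda\sin\phi$ and $Y+u=-v\lambda\cos\phi$. Where $\sin\phi\neq0$, define $\chi$ near $\phi$ by $\cos\chi=\lambda\cos\phi$, and set
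$$
\tau=X+v\sin\chi-u\arg(\dot z-u)=\frac{v(1-\lambda^2)}{\sin\chi+\lambda\sin\phi}-u\arg(\dot z-u). \tag{7}
$$
Both functions are smooth up to $\delta=0$. There $\chi=\phi$ and $\tau=p/\sin\phi+u(\phi-\pi)$, so $(\tau,\chi)$ are good coordinates.

At given energy, a free trajectory is determined by two constants: $Y$, and $X-u\arg(\dot z-u)$ modulo $d$. The long flight from $\chi=\alpha$ to $\chi=-\alpha$ is therefore *exactly* the shear
$$
(\tau,\alpha)\mapsto(\tau-2v\sin\alpha+kd,\ \alpha),\qquad k\in\mathbb Z. \tag{8}
$$

Take the passages of (D). For small $\delta$, each continues to a smooth map $\mathcal P_j$ in the coordinates $(\tau,\alpha)$, with $\alpha=|\chi|$. It leads from the arc before the first collision to the arc after the last. By regularity, $C_j=\partial\alpha_{j+1}/\partial\tau\ne0$. Its initial and final values of $\tau$ are thus smooth functions $\tau_j^-$ and $\tau_j^+$ of $(\alpha_j,\alpha_{j+1},\delta)$. By (8), the passages close up into a periodic orbit when
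$$
2v\sin\alpha_j+F_j=k_jd,\qquad F_j=\tau_j^--\tau_{j-1}^+,\qquad j=1,\dots,L, \tag{9}
$$
with indices taken modulo $L$.

The flights contain no further collision. Any close approach during a flight has $\chi=\pm\alpha_j$. Its $\tau$ differs by a multiple of $d$ from that of the exit or of the entry. It is thus one of the passes following a last collision or preceding a first one. Only boundedly many of these come near $K$, and they miss it because they do so strictly at $\delta=0$.

To solve (9), take $k_1$ large and set
$$
v_0=\tfrac12k_1d,\qquad v=v_0+\nu,\qquad \alpha_j=\alpha_j^*+\xi_j/v_0 .
$$
For $j\ge2$ choose $k_j$ so that $\mu_j=2v_0\sin\alpha_j^*-k_jd$ satisfies $|\mu_j|\le d$. Let $F_j^*$ be the value of $F_j$ at the angles of (D) and $\delta=0$. Then (9) reads
$$
2\nu+F_1^*=O(v_0^{-1}),\qquad
2\nu\sin\alpha_j^*+2\xi_j\cos\alpha_j^*+F_j^*+\mu_j=O(v_0^{-1})\quad(j\ge2).
$$
The errors are uniform in $C^1$ on bounded sets. Since $\cos\alpha_j^*\ne0$ for $j\ge2$, the left sides form an invertible affine system in $(\nu,\xi_2,\dots,\xi_L)$. For any fixed $M$ and all large $k_1$, the implicit function theorem gives a smooth family of periodic orbits, parametrized by $\xi_1\in[-M,M]$.

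The linearized return map is the product of the matrices $D\mathcal P_j$ with the shears
$$
\begin{pmatrix}1&\sigma_j\\0&1\end{pmatrix},\qquad \sigma_j=-2v\cos\alpha_j .
$$
Its trace is affine in each $\sigma_j$, and the coefficient of $\sigma_1\cdots\sigma_L$ is $C_1\cdots C_L$. Now $\sigma_1=2\xi_1+O(v_0^{-1})$, while $\sigma_j=-2v_0\cos\alpha_j^*+O(1)$ for $j\ge2$. Hence
$$
\mathrm{Tr}=v_0^{L-1}\left[A_0+A_1\xi_1+O(v_0^{-1})\right],\qquad
A_1=2\prod_{j=1}^LC_j\prod_{j=2}^L(-2\cos\alpha_j^*)\ne0. \tag{10}
$$
Here the $C_j$ are evaluated on the passages of (D), and $A_0$ is independent of $k_1$ and $M$. Fix $M>|A_0/A_1|$. For every large $k_1$, the trace runs through the whole interval $(-2,2)$. By (A), there is a set of bound states of positive measure with $v=k_1d/2+O(1)$. This proves the conclusion of (II) whenever $\pi/2$ is not a barrier.

It remains to consider the *exceptional* values of $d$, for which $\pi/2$ is a barrier.

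**(E)** *Exceptional values are at most half the width of $K$ along the drift. For each $d_0>0$, only finitely many of them exceed $d_0$.*

The proof uses the comparison principle familiar from Aubry–Mather theory [8]. Let $d$ be exceptional. By (C), all passages entering at $\pi/2$ with $0<s<d$ have the same number $N$ of collisions. Their angles run from $\phi_0=-\pi/2$ to $\phi_N=\pi/2$ and extend continuously to $0\le s\le d$. By (6),
$$
b_+(\phi_{j-1},\phi_j)-b_-(\phi_j,\phi_{j+1})=d\sin\phi_j,\qquad 1\le j\le N-1. \tag{11}
$$
The values $s=0$ and $s=d$ describe the same orbit, shifted by one pass. Put $\gamma_j=\phi_j(d)=\phi_{j+1}(0)$. Then $\gamma_0=-\pi/2$ and $\gamma_{N-1}=\pi/2$, so $N\ge2$.

We claim that $\phi_1,\dots,\phi_{N-1}$ increase strictly with $s$. Consider the pairs $s<s'$ for which all the differences $\phi_j(s')-\phi_j(s)$ are nonnegative. This set is closed and contains $(0,d)$. The left side of (11) decreases strictly in both $\phi_{j-1}$ and $\phi_{j+1}$. So if one of these differences vanishes, its neighbors vanish too. That would give $\phi_1(s')=\phi_1(s)$, contradicting $b_-(-\pi/2,\phi_1)=s$. The set is therefore also open. By connectedness it contains all pairs, with strict inequalities, as claimed.

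Each $\phi\in[-\pi/2,\pi/2]$ thus has a well-defined successor $f(\phi)$ and predecessor $g(\phi)$ on these orbits. The function $f$ increases strictly from $[\gamma_0,\gamma_{N-2}]$ onto $[\gamma_1,\gamma_{N-1}]$, and equals $\pi/2$ further to the right. The function $g$ is its inverse, continued by $-\pi/2$ to the left. In particular, $\phi'>f(\phi)$ is equivalent to $\phi<g(\phi')$. Equation (11) becomes
$$
b_+(g(\phi),\phi)-b_-(\phi,f(\phi))=d\sin\phi,\qquad |\phi|\le\pi/2. \tag{12}
$$
At the two endpoints this gives $d\le b_\mp(-\pi/2,\pi/2)$. These two depths add up to the width along the drift, which proves the first part of (E).

Let $\tilde d>d$ also be exceptional, with collision number $\tilde N$. Denote its angles $\gamma_j$ by $y_j$, and put $y_{-1}=-\pi/2$ and $y_{\tilde N}=\pi/2$. Subtracting the two versions of (12) gives, for $0\le j\le\tilde N-1$,
$$
\big[b_-(y_j,y_{j+1})-b_-(y_j,f(y_j))\big]-\big[b_+(y_{j-1},y_j)-b_+(g(y_j),y_j)\big]=-(\tilde d-d)\sin y_j .
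$$
The first bracket is positive exactly when $y_{j+1}>f(y_j)$, and it vanishes for $j=\tilde N-1$. The second is positive exactly when $y_j>f(y_{j-1})$, and it vanishes for $j=0$.

Induction forward from $j=0$ gives $y_{j+1}>f(y_j)$ as long as $y_j\le0$. Induction backward from $j=\tilde N-1$ gives the same inequality as long as $y_{j+1}\ge0$. It therefore holds for all $0\le j\le\tilde N-2$. Hence $\pi/2=y_{\tilde N-1}>f^{\tilde N-1}(-\pi/2)$, so that $\tilde N<N$. Different exceptional values thus have different collision numbers.

Finally, (5) and (12) show that $\gamma_{j+1}-\gamma_j\ge c\,(d|\gamma_j|)^{1/2}$ when $\gamma_j<0$, with $c>0$ depending only on $K$. So $|\gamma_j|^{1/2}$ drops by at least $c\,d^{1/2}/2$ at each step that stays negative. The same argument applies backward on the positive side. Thus $N$ is bounded for $d\ge d_0$, and (E) follows.

Small values of $d$ are covered by the method of [2]. At $d=\delta=0$, a reflection followed by a loop is the ordinary billiard map inside $K$. This is the duality between inside and outside billiards discussed in [9]. In Lazutkin's coordinates [10], this map has the smooth form
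$$
(\mathsf x,\mathsf y)\mapsto\big(\mathsf x+\mathsf y+O(\mathsf y^3),\ \mathsf y+O(\mathsf y^4)\big).
$$
Fix a small $\eta>0$. After the rescaling $\mathsf y=\eta\mathsf Y$, it differs by $O(\eta^3)$ from the twist $(\mathsf x,\mathsf Y)\mapsto(\mathsf x+\eta\mathsf Y,\mathsf Y)$, with any fixed number of derivatives. By the smoothness established above, so does the true return map when $d$ and $\delta$ are small enough.

The true map preserves the action integral around closed curves, so it has the intersection property. Moser's small twist theorem [11] states that such a map has an invariant curve encircling the annulus when the perturbation is a sufficiently small multiple of $\eta$, in a $C^k$ norm of fixed order. We obtain one curve in $1\le\mathsf Y\le2$ and another in $3\le\mathsf Y\le4$. The region between them is trapped. This holds for all $d$ below some $d_0>0$ and all large $v$. Together with (E), it completes the proof of (II).

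In conclusion, the question raised in [4] has a negative answer: *there is no critical field*. A hard disk binds a set of positive measure even when the drift per period exceeds its size by an arbitrary factor. Any smooth scatterer of positive curvature does the same at arbitrarily high energies, except possibly at finitely many values of $\mathcal E/\mathcal B^2$. We do not know whether trapping can actually fail at those values.

The hard core is essential. For a smooth potential $\mathcal U$ of compact support, the guiding center obeys $\dot X=u+\partial_y\mathcal U$, so no orbit is bounded once $u>\max|\partial_y\mathcal U|$. In quantum mechanics, Duong and Quyet [12] have recently constructed nonnegative potentials with a bound state in weak electric fields. Their potentials are adapted to the field, and neither their result nor ours decides the quantum problem for the hard disk.
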